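# Multipolar universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by the prediction that a plasma screens every longer-than-Coulomb interaction to the Coulomb form, we prove two-sided bounds on the screened potential of a lattice plasma with bare potential $r^\omega$ in one and two dimensions. For $\omega<2$ we establish the prediction, including the dependence of the crossover length on temperature and fugacity. For $\omega>2$ it fails. The Coulomb form is the first of an infinite sequence of screened forms $1/q^{2m}$, selected by the lowest multipole of finite energy. In one dimension the plasma confines at every temperature, and there are windows of $\omega$ in which it does not screen at long distances at all. In two dimensions, for $\omega<2$, we prove that an unbinding transition occurs and find its temperature asymptotically at large core energy.

## I. Introduction

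### A. Motivation

Radzihovsky and Toner [1] argued, using a perturbative renormalization group and a dielectric theory, that bound dipoles reduce any "super-Coulombic" potential $1/q^{2+\sigma}$, $\sigma>0$, to $1/q^2$. Related arguments appear in Refs. [2,3], and simulations in two dimensions support the picture [4].

The rigorous results known to us concern other exponents. Fröhlich and Spencer [5] constructed the dipole phase of the two-dimensional Coulomb gas. Cipriani, Dan and Hazra [6] extended their method to the integer-valued membrane, which is dual to $\sigma=2$. Sub-Coulombic chains are treated, in dual form, in Refs. [7,8]. In these confined phases the bare power law survives. Here we control confined phases in which the power changes.

We consider the lattice model of Ref. [1] in $d=1,2$. Integer charges $n_x$ in a box $\Lambda\subset\mathbb Z^d$ have Boltzmann weight

$$
y^{|n|^2}e^{-u(n)/2},\qquad u(n)=g\int_{\mathbb R^d}\frac{d^dq}{(2\pi)^d}\frac{|\hat n(q)|^2}{|q|^{2+\sigma}}, \tag{1}
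$$

where $|n|^2=\sum_xn_x^2$, $g=\beta K$, $\beta=1/k_BT$, and $y=e^{-\beta E_c}$ with core energy $E_c>0$. We take $\sigma>0$ and define

$$
\omega=2-d+\sigma,\qquad m=\lfloor\omega/2\rfloor+1,\qquad \tau=2+\sigma-2m<d .
$$

The energy is finite exactly when all moments of $n$ of order less than $m$ vanish. We call such configurations *$m$-neutral*. For $\omega<2$ this is ordinary neutrality, and the pair potential is a positive multiple of $-Kr^\omega$. Writing $\int_q$ for the normalized Brillouin zone integral, we have $u(n)=\int_qu(q)|\hat n|^2$ with $u(q)\asymp g|q|^{-2-\sigma}$. The symbol $\asymp$ means that the ratio lies between two positive constants.

A weak $m$-neutral test charge $\epsilon f$ costs free energy $\frac12k_BT\epsilon^2W_\Lambda(f)+O(\epsilon^4)$, where

$$
W_\Lambda(f)=u(f)-\langle u(f,n)^2\rangle . \tag{2}
$$

We show in Sec. II that $W_\Lambda$ decreases with $\Lambda$. Its limit is translation invariant and lies between $0$ and $u$, so it has the form $W(f)=\int_qW(q)|\hat f|^2$. This defines the screened potential $U_{\rm eff}(q)=k_BT\,W(q)$ for almost every $q$.

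### B. Results

**(i) Coulomb universality for $\omega<2$.** Let $\ell_T=(k_BT/K)^{1/\omega}$. There is a $z_0>0$ such that, whenever $k_BT\ge K$ and $y\ell_T^d\le z_0$,

$$
W(q)\asymp\frac{u(q)}{1+\chi q^2u(q)},\qquad \chi=y^2\ell_T^{d+2}, \tag{3}
$$

with constants depending only on $d$ and $\sigma$. The crossover to the Coulomb form thus occurs at the length predicted in Ref. [1],

$$
\xi\asymp\left[y^{-2}(K/k_BT)^{(d+2)/\omega-1}\right]^{1/\sigma}. \tag{4}
$$

**(ii) Multipolar screening.** For all $\sigma$, $K$, $E_c$ and $T$ there is a finite $C$ such that

$$
W(q)\le C|q|^{-2m}. \tag{5}
$$

**(iii) The universality classes.** In $d=2$ at sufficiently low temperature, and in $d=1$ at every temperature if $\tau\ge0$,

$$
W(q)\asymp|q|^{-2m}. \tag{6}
$$

In $d=1$ with $-1<\tau<0$, we have instead $W(q)/u(q)\to1$ as $q\to0$, at every temperature. The first few cases are:

| $d$ | bare exponent | $U_{\rm eff}(q)$ at small $q$ |
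|---|---|---|
| 1 | $0<\sigma<1$ | $q^{-2}$ |
| 1 | $1<\sigma<2$ | unscreened |
| 1 | $2\le\sigma<3$ | $q^{-4}$ |
| 2 (low $T$) | $0<\sigma<2$ | $q^{-2}$ |
| 2 (low $T$) | $2\le\sigma<4$ | $q^{-4}$ |
| 2 (low $T$) | $4\le\sigma<6$ | $q^{-6}$ |

The single point $d=2$, $\sigma=2$ corresponds to the result of Ref. [6].

Two statements of Ref. [1] therefore need correction. Screening to the Coulomb form does not hold for all $\sigma>0$, because for $\omega\ge2$ an isolated dipole has infinite energy. Also, the one-dimensional super-Coulombic plasma has no unbinding transition.

**(iv) Unbinding in two dimensions.** For $d=2$ and $0<\sigma<2$ there is a $T_c\in(0,\infty)$ such that the pair energy $W(\delta_0-\delta_r)$ is unbounded in $r$ for $T<T_c$ and bounded for $T>T_c$. As $E_c/K\to\infty$,

$$
k_BT_c=\frac{\sigma E_c}{2\left[\ln(E_c/K)-\ln\ln(E_c/K)+O(1)\right]}, \tag{7}
$$

which proves the estimate of Ref. [1].

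Section II collects the comparison inequalities we need. We derive the upper bound on $W$ from a sine-Gordon theory in Sec. III, and the lower bound from a random dielectric medium in Sec. IV. Section V draws the consequences. Three technical estimates are proved in the Appendices. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## II. Comparison inequalities

The measure (1) is a *lattice Gaussian*: it has weight $e^{-A(n)/2}$ on a lattice $\mathcal L$, for a quadratic form $A$ that is positive definite on the span of $\mathcal L$. Let $\Gamma_A$ be its inverse covariance. For a linear function $X$ we then have $\langle X^2\rangle=\sup_wX(w)^2/\Gamma_A(w)$, with $w$ in the span of $\mathcal L$.

We use two theorems of Regev and Stephens-Davidowitz [9]. First, the variance of $X$ under the weight $e^{-A/2}$ on any translate of $\mathcal L$ is at least its variance on $\mathcal L$. Second, for linear $X$ and $Y$,

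$$
\langle X^2Y^2\rangle\ge\langle X^2\rangle\langle Y^2\rangle+2\langle XY\rangle^2 .
$$

They have four consequences. The monotonicity properties in (a)–(c) are known in closely related forms [9,10].

**(a)** *Passing to a sublattice lowers $\langle X^2\rangle$.* This follows by conditioning on the coset.

**(b)** *For a form $A'\ge0$, $\Gamma_{A+A'}\ge\Gamma_A+A'$. In particular $\Gamma_A\ge A$.* Write $A'$ as a sum of squares. By the second theorem, the covariance $G$ for $A+tA'$ obeys $\dot G\le-GA'G$, so $\dot\Gamma\ge A'$. For the last claim, split $A=\epsilon A+(1-\epsilon)A$ and let $\epsilon\to0$.

**(c)** *The response $W(f)=A(f)-\langle A(f,n)^2\rangle$ increases when $A$ increases or $\mathcal L$ shrinks.* Here $A\ge0$ is defined on a space containing $f$ and $\mathcal L$. The claim follows from (a), (b) and the identity

$$
W(f)=\min_w\,[A(f-w)+\Gamma_A(w)-A(w)].
$$

Equation (2) is the response for the form $2\beta E_c|n|^2+u(n+f)$ on pairs $(n,f)$. Hence $W_\Lambda$ decreases with $\Lambda$ and increases with $E_c$ and $\beta$.

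**(d)** *Let $j:\mathcal L\to\mathbb Z^k$ be linear with kernel $\mathcal M$. Let $A_b=A_0+b|j|^2$ with $A_0$ positive definite and $b\ge1$. If $3^ke^{-(b-1)/2}\le p\le1$, then*

$$
\langle X^2\rangle_{\mathcal L,A_b}\le(1-p)\langle X^2\rangle_{\mathcal M,A_1}+p\,\langle X^2\rangle_{\mathcal L,A_1}. \tag{8}
$$

To prove this, let $w_i$ be the weight of the coset $\{j=i\}$ under $A_1$. Poisson summation gives $w_i\le e^{-|i|^2/2}w_0$, so $\sum_iw_i\le3^kw_0$. The excess $e_i=\langle X^2\mid j=i\rangle-\langle X^2\rangle_{\mathcal M}$ is independent of $b$, nonnegative, and zero for $i=0$. Its mean under $A_b$ is at most $e^{-(b-1)/2}\sum_iw_ie_i/w_0$. This is at most $p$ times its mean under $A_1$, which is (8).

Thus an energy penalty on an integer can be traded for a constraint imposed at random. Comparisons with randomly diluted models, based on Wells' inequality, were used in Ref. [11].

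Finally, suppose that in every box the plasma satisfies

$$
\Gamma(w)\ge\int_q\left[u(q)+\frac1{\chi|q|^{2m}}\right]|\hat w|^2 . \tag{9}
$$

Then the Cauchy–Schwarz inequality applied to (2) gives

$$
W(q)\ge u-\frac{u^2}{u+1/(\chi|q|^{2m})}=\frac{u(q)}{1+\chi|q|^{2m}u(q)} . \tag{10}
$$

## III. Sine-Gordon screening: the upper bound

For $\tau<0$, Eq. (5) follows from $W\le u$, so we assume $0\le\tau<d$. By (c) we may discard configurations and raise the energy. We use this freedom to reach a hierarchical model, in the spirit of Dyson [12].

Tile space with cells of side $\ell$, and keep one of two sublattices:

1. For $m=1$ and any $\ell\ge2$, require each cell to be neutral. Set $\eta=(y\ell^d)^2$.
2. For any $m$ and $\ell=m+1$, let each cell carry an integer multiple of one copy of $\partial_1^m\delta$, where $\partial_1$ is a lattice difference. Set $\eta=y^{|\partial_1^m\delta|^2}$.

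We will show that if $g\ell^\omega\le J$ and $\eta\le\eta_0(J)$, then

$$
W(q)\le C(J)\,\frac{\ell^{d-2m}}{\eta\,|q|^{2m}} . \tag{11}
$$

The second choice gives (5) for all parameters, since we may first raise $E_c$ until $\eta\le\eta_0$.

### A. Reduction to block multipoles

Group the cells into blocks $B$ of side $R=M\ell$, with $M=\lceil\eta^{-1/d}\rceil$ and corners $x_B$. Take the test charge $f=\partial_1^mh$, with $h$ finitely supported. Put $n_B=n1_B$, $h_B=h1_B$ and $f_B=\partial_1^mh_B$. Each $w_B=n_B+f_B$ is $m$-neutral. For a charge distribution $w$ associated with $B$, define

$$
\mu_\alpha(w)=\sum_xw_x\Big(\frac{x-x_B}R\Big)^\alpha,\qquad
Q(w)=u(w)+gR^\omega\sum_{|\alpha|\ge m}\frac{\mu_\alpha(w)^2}{\alpha!}.
$$

Let $D(w)=M^m(\mu_\alpha(w))_{|\alpha|=m}$ be its leading multipole in cell units. In case 2 only the $x_1^m$ component can be nonzero, and we keep only that component.

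We split $u(n+f)$ at $|q|=1/R$. For the high momenta, choose a smooth radial $\varphi$ supported in the unit ball, with $\hat\varphi\ge0$ and $\hat\varphi(0)>0$. The symbol $\int_0^Rt^{1+\sigma}\hat\varphi(tq)\,dt$ belongs to a kernel of range $R$. It is at most $C|q|^{-2-\sigma}$ everywhere, and at least $c|q|^{-2-\sigma}$ for $|q|\ge1/R$. This kernel couples each block to boundedly many others, so the high momenta contribute at most $C\sum_Bu(w_B)$.

For the low momenta put $\kappa=Rq$ and expand

$$
\hat n+\hat f=\sum_{|\alpha|\ge m}\frac{(-i\kappa)^\alpha}{\alpha!}\,\hat\mu_\alpha(\kappa),
$$

where $\hat\mu_\alpha$ is the Fourier series of $\mu_\alpha(w_B)$ over blocks. Apply Cauchy–Schwarz with weights $1/\alpha!$. Terms with $|\alpha|>m$ carry the factor $|\kappa|^{2|\alpha|-2-\sigma}\le1$ and are bounded by Parseval's identity. With $D_B=D(w_B)$ we obtain

$$
u(n+f)\le C\sum_BQ(w_B)+CJM^{\omega-2m}\,\mathcal E(D),\qquad
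\mathcal E(D)=\int_\kappa\frac{|\hat D|^2}{|\kappa|^\tau}. \tag{12}
$$

Because $\omega<2m$, the coefficient of $\mathcal E$ tends to zero with $\eta$.

### B. Hierarchical comparison

The bound

$$
\mathcal E(h)\le CL^\tau|h|^2 \tag{13}
$$

holds in two situations. If $h$ is supported in one cube of side $L$, use $|\hat h|^2\le L^d|h|^2$ for $|\kappa|<1/L$, together with $\tau<d$. If $h$ has zero mean on each cube of a tiling of side $L$, use $|\kappa|^{-\tau}\le L^\tau+L^{\tau-2}|\kappa|^{-2}$ and the Poincaré inequality.

Fix $\gamma\in(1,3/2]$ with $\gamma\tau<d$, a small $\varepsilon\in(0,d-\gamma\tau)$, and a large integer $k_0$. For $k\ge1$ let

$$
L_k=2^{\lceil\gamma^{k+k_0}\rceil},\qquad v_k=L_k^{-\varepsilon}.
$$

Nested cubes of $L_k^d$ blocks form level $k$ of a tree, whose level $0$ consists of the blocks themselves. We take $\Lambda$ to be one cube of a high level $\bar k$, containing the support of $h$. If $P_k$ averages over level-$k$ cubes, then

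$$
D=(1-P_1)D+\sum_{1\le k<\bar k}(P_k-P_{k+1})D+P_{\bar k}D .
$$

Apply (13) to each term, and combine the terms by Cauchy–Schwarz with weights $2^k$. Since $2^kL_{k+1}^\tau L_k^{-d}\le Cv_k$, for small enough $\eta$ the last term of (12) is at most

$$
\sum_B|D_B|^2+\sum_{k=1}^{\bar k}v_k\sum_{V\in\,\text{level }k}\Big|\sum_{B\subset V}D_B\Big|^2 . \tag{14}
$$

In the single-block terms we separate $n_B$ from $f_B$ at the cost of a factor 2. Each block then has its own lattice Gaussian, with form

$$
2\beta E_c|n_B|^2+CQ(n_B)+2|D(n_B)|^2 . \tag{15}
$$

Let $F(\phi)=\langle e^{i\phi\cdot D}\rangle$ in this measure. It is even, positive definite and, by Poisson summation, positive. Moreover,

$$
1-|\phi|^2\le F(\phi)\le e^{-c_0|\phi|^2}\qquad(|\phi|\le c_0), \tag{16}
$$

with $c_0=c_0(J)>0$ independent of $\ell$, $\eta$ and $k_0$. The lower bound follows from $\Gamma\ge2|D|^2$.

For the upper bound, note first that the core weights in one cell sum to at most $1+C\eta$. This is immediate in case 2. In case 1 the sum is $\int_0^{2\pi}\Theta^{\ell^d}d\theta/2\pi$, where

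$$
\Theta(\theta)=\sum_jy^{j^2}e^{ij\theta}>0 ,
$$

and $\ell^d(\Theta-1)$ has mean zero and size $O(\sqrt\eta)$. The block partition function is therefore at most $(1+C\eta)^{M^d}\le C$.

Now consider the configurations with a single unit dipole in one cell (case 1), or a single pattern $\pm\partial_1^m\delta$ (case 2). They have $|D|\le C$ and $|\mu_\alpha|\le C^{|\alpha|}M^{-m}$, hence $Q\le CJ$. Summing over them,

$$
\sum y^{|n|^2}(\phi\cdot D)^2\ge cM^d\eta|\phi|^2\ge c|\phi|^2 .
$$

Keeping only these terms in $1-F=\langle1-\cos\phi\cdot D\rangle$ proves (16).

### C. The dual field

We decouple the second term of (14) with a Gaussian field $\phi_V$ on levels $k\ge1$. The differences between $\phi_V$ and the value at its parent are independent, with variance $v_k$ per component. The parent value of the top cube is zero. Summing over charges reweights this field by $\prod_BF(\phi_{B^+})$, where $B^+$ is the level-1 cube containing $B$. The test charge enters through $\exp[i\sum_BD(f_B)\cdot\phi_{B^+}]$. Thus (c) gives

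$$
W(f)\le\sum_B\big[CQ(f_B)+2|D(f_B)|^2\big]+\Big\langle\Big(\sum_BD(f_B)\cdot\phi_{B^+}\Big)^2\Big\rangle .
$$

Appendix A shows that, for $k_0$ large depending on $c_0$, the level-1 field has absolutely summable covariance, uniformly in $\bar k$. We fix such a $k_0$ before choosing $\eta_0$. The last term is then at most $C\sum_B|D(f_B)|^2$.

Summation by parts and (13) give

$$
|D(f_B)|^2\le CR^d\ell^{-2m}|h_B|^2,\qquad
Q(f_B)\le CgR^\tau|h_B|^2\le CJR^d\ell^{-2m}|h_B|^2 .
$$

Since $R^d\le2^d\ell^d/\eta$, we find $W(\partial_1^mh)\le C\ell^{d-2m}\eta^{-1}|h|^2$. The same holds along each axis, which proves (11).

## IV. Dielectric screening: the lower bound

We again assume $\tau\ge0$. We will find constants $b_*\ge1$ and $z_*>0$ with the following property. If some $\ell\ge1$ satisfies

$$
g\ell^{\tau+2-d}\ge b_*,\qquad y\ell^{d+m-1}\le z_*, \tag{17}
$$

then (10) holds with $\chi=Cy^2\ell^{d+2m}$.

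The idea is to bound the plasma by a random medium of $m$-neutral molecules. Multiscale neutral clusters go back to Ref. [5], and clusters with vanishing dipole moment were used in Ref. [6]. Here inequality (8) replaces their expansions. The geometry is of the "island" type introduced by Gács [13].

Define

$$
\|n\|_r^2=\int_{\mathbb R^d}\frac{d^dq}{(2\pi)^d}\frac{|\hat n|^2}{|q|^{2m}(1+r^2q^2)} .
$$

Since $(\ell|q|)^\tau\le1+\ell^2q^2$, we have $u(n)\ge b\|n\|_\ell^2$ with $b=b_*\ell^{d-2}$. We first study the reference gas with form $2\beta E_c|n|^2+b\|n\|_\ell^2$.

### A. Islands

Let $r_0=\ell$ and $r_{k+1}=t_kr_k$, where $t_k=2^kt$ and $t\ge1600$ is a large constant. We construct random sets $X_0\supset X_1\supset\cdots$. Each site of $\Lambda$ belongs to $X_0$ independently with probability $\rho_0=5y$.

A *$k$-island* is a nonempty $S\subset X_k$ of diameter at most $r_k$, at distance more than $r_{k+1}/20$ from the rest of $X_k$. Distinct $k$-islands are disjoint. Each one survives with probability $p_k=\frac12t_k^{-m-2}$ and is otherwise removed. This is decided by a fresh coin attached to its lexicographically first site $x_S$. The sites that remain form $X_{k+1}$.

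The low moments of an island form the integer vector

$$
j_S(n)=\Big(\sum_{x\in S}n_x(x-x_S)^\alpha\Big)_{|\alpha|<m}.
$$

Let $n$ be $m$-neutral and supported in $X_k$. Appendix B proves that

$$
\|n\|_{r_k}^2-\|n\|_{r_{k+1}}^2\ge c\,r_k^{2-d}\ln t_k\sum_{k\text{-islands }S}|j_S(n)|^2 . \tag{18}
$$

It also proves that the restriction $n'$ of $n$ to any collection of $k$-islands with $j_S(n)=0$ satisfies

$$
\|n'\|_{r_{k+1}}\le\delta_k\|n\|_{r_k},\qquad\delta_k=Ct_k^{-1/4}. \tag{19}
$$

We choose $t$ so that $\prod_k(1+\delta_k)^2\le2$.

Now let $n$ be $m$-neutral and supported in $X_0$, with $j_S(n)=0$ for all islands removed before stage $l$. For $k\le l$, put $E_k=\|n1_{X_k}\|_{r_k}^2$, and let $\Delta_k$ be the left side of (18) for $n1_{X_k}$. For $k<l$, Eq. (19) gives $\sqrt{E_{k+1}}\le\sqrt{E_k-\Delta_k}+\delta_k\sqrt{E_k}$, so

$$
E_{k+1}\le(1+\delta_k)^2E_k-\Delta_k .
$$

Summing, and using $\Delta_l\le E_l$, we obtain $\sum_{k\le l}\Delta_k\le2E_0$. By (18),

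$$
b\|n\|_\ell^2\ge\sum_{k\le l}b_k\sum_{k\text{-islands }S}|j_S(n)|^2,\qquad b_k=c\,b_*\ln t_k . \tag{20}
$$

We fix $b_*$ so large that $3^{m^2}e^{-(b_k-1)/2}\le p_k$ for all $k$.

### B. Trading energy for constraints

Apply (8) at each site with $j=n_x$. This confines the charges to $X_0$ and leaves the form $|n|^2+b\|n\|_\ell^2$.

Next apply (8) to each island in turn, stage by stage, with $j=j_S$ and penalty $b_k$. Each application subtracts $(b_k-1)|j_S|^2$ from the form, and imposes $j_S=0$ if the island is removed. By (20), the remainder $A_0$ in every application is at least $|n|^2$ on the current lattice.

After $l$ stages the form is still at least $|n|^2$, and each removed island is $m$-neutral. On such an island we may subtract from a function $f$ any polynomial $T_S$ of degree less than $m$ without changing $(f,n)$. Therefore (b) gives

$$
\langle(f,n)^2\rangle_{\rm ref}\le\mathbb E\Big[\sum_{S\text{ removed}}\sum_{x\in S}|f_x-T_S(x)|^2+\sum_{x\in X_l}f_x^2\Big], \tag{21}
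$$

where $\mathbb E$ averages over the random sets.

### C. Susceptibility of the medium

By induction, the event $x\in X_k$ depends only on coins within distance $r_k/10$ of $x$. If $x\in X_k$ lies in no island, there is an $x'\in X_k$ with $r_k/2<|x-x'|\le r_{k+1}/10$. The events for these two sites are independent. Hence $\rho_k=\sup_x\mathbb P(x\in X_k)$ obeys

$$
\rho_{k+1}\le p_k\rho_k+r_{k+1}^d\rho_k^2 .
$$

Since $\sup_kt_k^{m+2+d}\ell/r_k<\infty$, induction gives $\rho_k\le\rho_0(\ell/r_k)^{m+2}$ once $y\ell^d$ is small. In particular, the last term of (21) vanishes as $l\to\infty$.

Two distinct sites lie in the same removed island with probability at most $\rho_0^2$. If their distance exceeds $r_k$, both must belong to $X_k$, and the probability is at most $\rho_k^2$.

Take $T_S$ to be the Taylor polynomial of degree $m-1$, at $x_S$, of the interpolation $f(x)=\int_q\hat f(q)e^{iq\cdot x}$. By Parseval's identity, the squared Taylor remainder at a fixed displacement $s$, summed over base points, is at most $|s|^{2m}\int_q|q|^{2m}|\hat f|^2$. Thus

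$$
\langle(f,n)^2\rangle_{\rm ref}\le\chi_0\int_q|q|^{2m}|\hat f|^2,\qquad\chi_0=Cy^2\ell^{d+2m},
$$

because $\sum_k\rho_k^2r_{k+1}^{d+2m}\le Cy^2\ell^{d+2m}$.

It follows that $\Gamma_{\rm ref}(w)\ge\int_q|\hat w|^2/(\chi_0|q|^{2m})$. By (b), the true plasma has $\Gamma\ge\Gamma_{\rm ref}+u-b\|\cdot\|_\ell^2$. The subtracted form has symbol at most $Cb|q|^{-2m}$, and $b\chi_0\le Cb_*z_*^2$. For small $z_*$ we obtain (9), and hence (10), with $\chi=2\chi_0$.

## V. Implications in one and two dimensions

### A. The Coulomb crossover for $\omega<2$

Here $m=1$ and $\tau+2-d=\omega$. Equation (11) with $\ell=\lceil2\ell_T\rceil$, together with $W\le u$, gives the upper bound in (3). Section IV with $\ell=b_*^{1/\omega}\ell_T$ gives the lower bound. Setting $\chi q^2u(q)\asymp1$ at $q=1/\xi$ yields (4).

### B. Absence of unbinding in $d=1$

In one dimension the $m$-neutral configurations are exactly $n=\partial^mp$, with $p$ an arbitrary integer function on an interval.

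If $\tau\ge0$, then $u(n)\ge b|p|^2$ for some $b>0$. Under the form $b|p|^2$ the $p_x$ are independent, as in the solvable Coulomb chain [14]. By Poisson summation their variance $v$ is strictly less than $1/b$. Hence (b) gives $\Gamma\ge u+(1/v-b)|p|^2$. This implies (9), and with (5) it proves (6) at every temperature. For any $\sigma>0$, comparison with the Coulomb chain through (c) likewise gives $W\ge c/q^2$. Weak test charges are therefore always confined at least linearly.

If $-1<\tau<0$, we use a duality of Kjaer–Hilhorst type [15]. The energy, as a form $A$ in $p$, has symbol at least $c|q|^{|\tau|}$. Poisson summation identifies $4\pi^2\langle(h,p)^2\rangle$ with the response to $h$ of integer charges $k$ on the same interval, with form $4\pi^2A^{-1}$. By Cauchy–Schwarz,

$$
4\pi^2A^{-1}(k)\le C\int_q|q|^{-|\tau|}|\hat k|^2\le u'(\partial k),
$$

where $u'$ is the energy (1) with $\sigma'=|\tau|\in(0,1)$ and a large coupling. By (c), $4\pi^2\langle(h,p)^2\rangle$ is at most the finite-volume response of this auxiliary plasma to $\partial h$.

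As the interval grows, the first quantity increases, while the second decreases to at most $C|h|^2$ by (5). So $\Gamma\ge c|p|^2$ in every box, and (2) gives

$$
1-C|q|^{|\tau|}\le W(q)/u(q)\le1 .
$$

This absence of screening is a multipolar counterpart of Garban's "invisibility of the integers" [7].

### C. Confinement and unbinding in $d=2$

In two dimensions $\tau\ge0$ always, and (17) holds with $\ell=1$ at low temperature. With (5), this proves (6).

Now let $\sigma<2$. Equation (5) shows that the pair energy grows at most logarithmically at any temperature. Equation (3) shows that it does grow logarithmically when $k_BT\ge K$ and $y\ell_T^2\le z_0$. Appendix C proves that there is a constant $z_1$ such that

$$
\sup_rW(\delta_0-\delta_r)<\infty\qquad\text{if } y\ell_T^2\ge z_1 . \tag{22}
$$

Since $W$ increases with $\beta$, a single temperature $T_c\in(0,\infty)$ separates the two behaviors.

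The quantity $y\ell_T^2$ increases with $T$, and for large $E_c/K$ it is below $z_0$ at $k_BT=K$. Therefore

$$
z_0\le e^{-E_c/k_BT_c}(k_BT_c/K)^{2/\sigma}\le z_1 .
$$

With $x=\sigma E_c/2k_BT_c$, this reads $x+\ln x=\ln(E_c/K)+O(1)$, which gives (7). Equation (22) also shows that, in $d=2$, the diluteness condition for (3) is sharp up to a constant.

## VI. Summary and conclusion

In the confined regimes treated here, screening is carried by the lowest multipole of finite energy. When this is the dipole, the outcome is the Coulomb universality proposed in Refs. [1–3]. Higher multipoles give the further classes (6).

Our bounds concern linear response, and they fix the screened forms (3) and (6) up to constant factors. We have not shown that $|q|^{2m}W(q)$ has a limit, or that the singularity at $T_c$ is of Kosterlitz–Thouless type. We have also not determined the behavior at even $\omega$ in $d=1$, or the higher-temperature phases for $\omega\ge2$ in $d=2$.

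## Appendix A: Covariance of the hierarchical field

Put $\nu=d(1-1/\gamma)$ and $a_k=L_k^{-\nu/3}$. A level-$k$ cube has $N_k\ge cL_k^\nu$ children. Let $G_k(\phi)$ be the weight that the subtree of such a cube exerts on its parent's value, normalized by $G_k(0)=1$, and set $G_0=F$. Define $s_0=c_0$ and $s_k=\sqrt{v_k}$ for $k\ge1$.

We claim that for large $k_0$, some $\varepsilon'>0$, and every level-$k$ cube $V$ in a tree of any height,

$$
\mathbb P(|\phi_V|>a_k)\le e^{-L_k^{\varepsilon'}},\qquad
G_k(\phi)\le e^{-c_0|\phi|^2}\quad(|\phi|\le s_k). \tag{A1}
$$

The reweighting factor is a positive combination of functions $e^{iY}$ with $Y$ linear. For centered jointly Gaussian $X$ and $Y$,

$$
|\mathbb Ee^{X+iY}|=\mathbb Ee^X\,\mathbb Ee^{iY}. \tag{A2}
$$

Hence $\langle e^{\lambda\cdot\phi_V}\rangle\le e^{v_k|\lambda|^2}$, where we used $\sum_{i\ge k}v_i\le2v_k$.

We argue by induction, starting from (16). The density of $\phi_V$ is proportional to $G_{k-1}^{N_k}H$, where $H$ comes from outside the subtree. The function $H$ is positive definite, and it is a Gaussian convolution of an even positive measure. Therefore

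$$
e^{-|\phi|^2/2v_k}\le H(\phi)/H(0)\le1 .
$$

Similarly $G_{k-1}(\phi)\ge1-|\phi|^2/v_k$. The density thus stays above a fixed fraction of its value at zero for $|\phi|^2\le v_k/4N_k$, so that value is at most $L_k^C$. Using the bound on $G_{k-1}$ for $|\phi|\le s_{k-1}$, and the Gaussian tail beyond,

$$
\mathbb P(|\phi_V|>a_k)\le L_k^Ce^{-c_0N_ka_k^2}+Ce^{-cs_{k-1}^2/v_k}.
$$

Both exponents grow as positive powers of $L_k$. This proves the first part of (A1).

For the second part, let $\psi$ be the top variable in a tree of height $k$. Then

$$
G_k(\phi)=e^{-|\phi|^2/2v_k}\langle\cosh(\phi\cdot\psi/v_k)\rangle .
$$

The first part and the Gaussian bound give $\langle|\psi|^4\rangle\le2a_k^4$. Use $\cosh x\le1+x^2\cosh x$ and Cauchy–Schwarz. For $|\phi|\le s_k$, the average is at most $1+Ca_k^2|\phi|^2/v_k^2$. If $\varepsilon<2\nu/3$ and $k_0$ is large, this gives $G_k\le e^{-|\phi|^2/4v_k}$, completing the induction.

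Now condition on every $\phi_V$ up to its sign. Since $F$ is even, the signs form a zero-field Ising model on a tree. The correlation of two signs is the product of $\tanh(\phi\cdot\phi'/v_i)$ over the edges of the path joining them.

Consider two level-1 cubes whose first common ancestor has level $k$. Keep the top $h$ edges on each branch of the path, and bound the other factors by one. Outside the exceptional events in (A1), the product has magnitude at most

$$
\prod_{i=k-h}^{k-1}\Big(\frac{a_ia_{i+1}}{v_i}\Big)^2\le C_hL_k^{-\zeta_h},\qquad
\lim_{h\to\infty}\zeta_h=\frac{2d}3\Big(1+\frac1\gamma\Big)-\frac{2\varepsilon}{\gamma-1}.
$$

Here we used $L_i\asymp L_k^{\gamma^{i-k}}$. Since $\gamma\le3/2$, we can fix $\varepsilon$ small and $h$ large so that $\zeta_h\ge1.1\,d$.

The fields have bounded fourth moments, and the exceptional probabilities decay faster than any power of $L_k$. The covariance of the two level-1 fields is therefore at most $CL_k^{-1.1d}$, with the cases $k\le h$ absorbed in $C$. A given cube has at most $L_k^d$ such partners, so the covariances are absolutely summable.

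## Appendix B: Energy of islands

Write $r=r_k\ge1$ and $R=r_{k+1}$. The balls of radius $R/40$ about the points $x_S$ are disjoint, and each meets $X_k$ only in its own island.

### 1. Proof of Eq. (18)

The reciprocal of the symbol of $\Delta=\|n\|_r^2-\|n\|_R^2$ is at most $C(R^{-2}|q|^{2m-2}+|q|^{2m}+r^2|q|^{2m+2})$. Hence, for smooth compactly supported $\theta$,

$$
(n,\theta)^2\le C\Delta\int\big(R^{-2}|\nabla^{m-1}\theta|^2+|\nabla^m\theta|^2+r^2|\nabla^{m+1}\theta|^2\big). \tag{B1}
$$

Put $\lambda=\ln(R/40r)\ge\frac12\ln t_k$. Let $\psi(x)$ be a fixed smooth step function of $\ln(|x|/r)/\lambda$, equal to one for $|x|\le r$ and zero for $|x|\ge R/40$. Choose

$$
\theta(x)=\sum_S\sum_{|\alpha|<m}j_{S,\alpha}\,(x-x_S)^\alpha\,\psi(x-x_S).
$$

Then $(n,\theta)=\sum_S|j_S|^2$.

For $i=m$ and $i=m+1$, every term of $\nabla^i(x^\alpha\psi)$ differentiates $\psi$. It therefore vanishes for $|x|<r$, and is at most $C|x|^{m-1-i}/\lambda$ elsewhere. Also $|\nabla^{m-1}(x^\alpha\psi)|\le C\ln(R/|x|)/\lambda$ on the support. For $d\le2$, the integral in (B1) is then at most $Cr^{d-2}\lambda^{-1}\sum_S|j_S|^2$. This proves (18).

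### 2. Proof of Eq. (19)

The norm $\|\cdot\|_r$ is dual to

$$
[\theta]_r^2=\int\big(|\nabla^m\theta|^2+r^2|\nabla^{m+1}\theta|^2\big).
$$

Let $\Omega_S$ be the ball of radius $2r$ about $x_S$. Given a smooth $\theta$, choose the polynomial $P_S$ of degree less than $m$ for which all derivatives of $\theta-P_S$ of order less than $m$ have mean zero on $\Omega_S$. Let $\psi_S$ be a smooth cutoff on scale $r$, equal to one on $S$ and supported in $\Omega_S$.

Set $\theta'=\sum_S\psi_S(\theta-P_S)$, summed over the chosen islands. Their $m$-neutrality gives $(n',\theta)=(n,\theta')$. By the Poincaré inequality,

$$
[\theta']_r^2\le C\sum_S\int_{\Omega_S}\big(|\nabla^m\theta|^2+r^2|\nabla^{m+1}\theta|^2\big).
$$

Hölder's inequality and the Sobolev embedding $H^1\subset L^4$ give

$$
\int_{\Omega_S}|\nabla^m\theta|^2\le C\Big(\frac rR\Big)^{d/2}\int_{|x-x_S|<R/40}\big(|\nabla^m\theta|^2+R^2|\nabla^{m+1}\theta|^2\big).
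$$

Thus $[\theta']_r\le C(r/R)^{1/4}[\theta]_R$, and (19) follows by duality.

## Appendix C: Deconfinement at large $y\ell_T^2$

Here $d=2$ and $0<\sigma<2$. By (c) we may assume $y\le1/2$.

Let $\theta$ have centered Gaussian increments, with ${\rm Var}(f,\theta)=u(f)$ for neutral $f$. Let $\theta_0$ be independent of them and uniform on $[0,2\pi)$. Reweighting by $\prod_{x\in\Lambda}\Theta(\theta_x)$ gives the sine-Gordon form of the plasma. Its normalization is the partition function $Z_\Lambda$, and $W_\Lambda(f)=\langle(f,\theta)^2\rangle$. By (A2),

$$
\langle e^{(f,\theta)}\rangle\le e^{u(f)/2}. \tag{C1}
$$

We use cells $B=x+[0,2\ell)^2$ with $x\in2\ell\mathbb Z^2$, and put $J=g\ell^\sigma$ and $z=y\ell^2$. With $\nabla_i$ the forward difference of step $2\ell$, define

$$
Y_B=-\sum_{x'\in B}\ln\frac{\Theta(\theta_{x'})}{\Theta(0)},
$$

$$
X_B=\ell^{-2}\sum_{s\in[0,\ell)^2}(\theta_x-2\theta_{x+s}+\theta_{x+2s})^2+\sum_{i,j}(\nabla_i\nabla_j\theta_x)^2 .
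$$

Let $\|\theta\|$ denote the distance to $2\pi\mathbb Z$. We have $Y_B\ge cy\sum_{x'\in B}\|\theta_{x'}\|^2$, and

$$
\|\theta_x\|\le2\|\theta_{x+s}\|+\|\theta_{x+2s}\|+|\theta_x-2\theta_{x+s}+\theta_{x+2s}| .
$$

Squaring and averaging over $s$ gives $\|\theta_x\|^2\le C(Y_B/z+X_B)$.

Call $B$ *good* if $Y_B\le\delta z$ and $X_B\le\delta$. We fix $\delta$ so that a good cell has $\|\theta_x\|\le\frac12$ and $|\nabla_i\nabla_j\theta_x|\le1$. Let $\mathcal S$ be any union of $N$ cells in $\Lambda$.

### 1. Smoothness

Each second difference in $X_B$ has zero charge and zero dipole moment. Two of them, $R$ cells apart, have Gaussian covariance at most $CJ(1+R)^{\sigma-4}$ in magnitude. This is summable because $\sigma<2$.

If we select one second difference per cell, (C1) therefore makes the resulting vector sub-Gaussian with variance $CJ$. Linearizing the squares with auxiliary Gaussians, and applying Jensen's inequality to the average over selections, gives

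$$
\Big\langle\exp\Big(\frac cJ\sum_{B\subset\mathcal S}X_B\Big)\Big\rangle\le2^N . \tag{C2}
$$

### 2. Pinning

By the definition of $Y_B$,

$$
\Big\langle\exp\sum_{B\subset\mathcal S}Y_B\Big\rangle=\Theta(0)^{|\mathcal S|}\,\frac{Z_{\Lambda\setminus\mathcal S}}{Z_\Lambda}.
$$

Restrict $Z_\Lambda$ to configurations neutral in each cell of $\mathcal S$. The interactions between the pieces have mean zero by charge symmetry, so Jensen's inequality gives $Z_\Lambda\ge Z_{\Lambda\setminus\mathcal S}\prod_BZ_B$.

To bound $Z_B$, take independent charges in $B$ with law $y^{n^2}/\Theta(0)$, and assume $z\ge1$. Their sum has variance at most $Cz$, and its most likely value is zero. The cell is therefore neutral with probability at least $c/\sqrt z$.

Conditioned on neutrality, $\langle n_x^2\rangle\le Cy$ by (a). Exchangeability gives $\langle n_xn_{x'}\rangle=-\langle n_x^2\rangle/(|B|-1)$ for $x\ne x'$. The conditional mean of $u$ is thus at most $CJz$. Jensen's inequality now yields $Z_B\ge c\,\Theta(0)^{|B|}z^{-1/2}e^{-CJz}$, so

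$$
\Big\langle\exp\sum_{B\subset\mathcal S}Y_B\Big\rangle\le\big(C\sqrt z\,e^{CJz}\big)^N . \tag{C3}
$$

### 3. Peierls argument

Choose $\ell=\lfloor J_1^{1/\sigma}\ell_T\rfloor$, with $J_1$ a small constant, so that $J\le J_1$. If $y\ell_T^2$ is large, then $z$ is large. By (C2), (C3) and Markov's inequality, any $N$ given cells are all bad with probability at most $\epsilon^N$, where $\epsilon$ can be made as small as we wish.

Take a subsequential infinite-volume limit. The probability bounds persist, since badness is an open condition. Second moments of increments converge by (C1).

Call a coarse site *regular* if the $3\times3$ array of cells with that lower-left corner is good. Irregular sites obey a bound of the same form. The standard Peierls argument gives a unique infinite regular cluster, whose distance from any given point has an exponential tail.

Let $h_x$ be the integer nearest to $\theta_x/2\pi$. At a regular site $2\pi|\nabla_i\nabla_jh_x|\le3$, so all second differences of $h$ vanish. Consequently $h$ agrees with a single affine function on the infinite cluster. Its slope is zero, because (C1), $\sigma<2$ and the Borel–Cantelli lemma imply $\theta_x=o(|x|)$. Call its constant value $h_\infty$.

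If $R_x$ is the distance from a site $x$ to the cluster, then

$$
|\theta_x-2\pi h_\infty|\le\tfrac12+\max_{|x'-x|\le R_x}|\theta_x-\theta_{x'}| .
$$

By (C1), Cauchy–Schwarz and the exponential tail of $R_x$, the right side has a second moment bounded uniformly in $x$. Hence $\langle(\theta_0-\theta_r)^2\rangle$ is bounded in $r$, which is (22).
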